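\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\Alg}{\mathbf{f}}
\newcommand{\PAlg}{\mathbf{p}}
\newcommand{\SAlg}{\mathbf{s}}
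\newcommand{\DHa}{D\!H\!a}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[Presentations of Hall algebras of surfaces]{Presentations of the Hall algebras of surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the composition subalgebra of the derived Hall algebra of the Fukaya category of a marked surface with an oriented foliation. The genus and the finite field are arbitrary, and three marked intervals suffice; four types of flat tori are left out. The relations have degree two and three. When there are at least five marked intervals, the algebra is also the algebra of arcs modulo boundary skein relations, all of which live in embedded disks.
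\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall algebras of surfaces}
Let $(S,M)$ be a finitary graded marked surface with a full arc system $A$. The suspensions of the arcs in $A$ generate the composition subalgebra $\Alg(S,A)$ of the derived Hall algebra of the Fukaya category. Cooper and Samuelson \cite{CS1} introduced this algebra and found a presentation when $S$ is a disk. For surfaces with enough marked intervals they conjectured a presentation obtained by gluing disks along $A$, and they proved it for annuli \cite{CS2}.

Haiden \cite{Hai1} constructed a homomorphism from a Legendrian skein algebra to the Hall algebra. He showed that it is bijective for disks and injective for the unmarked annulus. Presentations for graded gentle algebras with one cycle, which correspond to annuli, are due to Bobi\'nski--Schmude \cite{BS}, Chen--Yang \cite{CY} and Liu \cite{Liu}. These presentations are obtained from quiver representations. In this paper we treat surfaces of any genus, and the number of marked intervals does not have to grow with the genus.

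\subsection{Statements of results}
The ground field $k$ has $q^2$ elements, and algebras are defined over $K=\QQ(q)$. The surface is connected and finitary, with $N$ marked intervals and $b$ boundary components. \emph{We assume throughout that the foliation is oriented}, that is, defined by a nowhere vanishing vector field. This is the case in which the skein relation of \cite{CS1} is the oriented HOMFLY-PT relation.

An arc is \emph{regular} if its endpoints lie on different marked intervals. An arc system with enough marked intervals consists of regular arcs. Two disjoint graded arcs are \emph{bonded} if there is a boundary path of degree one between them. Set
\[
\epsilon_j=(-1)^j\ \text{ for } j\geq 1,\qquad \epsilon_j=(-1)^{j+1}\ \text{ for } j\leq 0 .
\]
For disjoint graded arcs $x$ and $y$, let
\[
\La(x,y)=\sum_{\pi: y\to x}\epsilon_{|\pi|}-\sum_{\pi:x\to y}\epsilon_{|\pi|},
\qquad [x,y]=xy-q^{\La(x,y)}yx,
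\]
where the sums run over boundary paths. We put $\La(x,x)=0$.

\begin{defn}\label{def:p}
Let $\Ga$ be a system of regular arcs. The algebra $\PAlg(\Ga)$ is generated by the suspensions of the arcs in $\Ga$, subject to the following relations.
\begin{description}
\item[(R1)] Self-extension: for $i\geq 1$,
\[
x\cdot\sigma^i x-q^{2(-1)^i}\sigma^i x\cdot x=\delta_{i,1}\frac{q^{-1}}{q^2-1}.
\]
\item[(R2)] Commutativity: $[x,y]=0$ if $x$ and $y$ lie on different arcs and are not bonded.
\item[(R3)] Cubic relations: if $y\to x$ is a boundary path of degree one in a marked interval $m$, then
\[
[x,y]\,z=q^{\La(x,z)+\La(y,z)+\kappa}\,z\,[x,y]
\]
in each of the following cases, where all paths lie in $m$:
\begin{itemize}
\item $z=x$, or there is a path $x\to z$ of degree $0$; here $\kappa=-2$;
\item $z=y$, or there is a path $z\to y$ of degree $0$; here $\kappa=2$;
\item there is a path $x\to z$ or $z\to y$ of degree $1$; here $\kappa=0$.
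\end{itemize}
\end{description}
\end{defn}

The cases $z=x$ and $z=y$ are twisted Serre relations. Call the surface \emph{exceptional} if it has genus one, every nonseparating simple closed curve has winding number zero, and $(b,N)$ is one of $(1,3)$, $(1,4)$, $(2,4)$, $(2,5)$.

\begin{introthm}\label{thmA}
Suppose that $N\geq 3$, that the surface is not exceptional, and that $A$ is a full system of regular arcs. Then there is a system $\Ga$ of $N-\chi(S)$ regular arcs such that sending each arc to its class defines an isomorphism
\[
\PAlg(\Ga)\xrightarrow{\ \sim\ }\Alg(S,A).
\]
\end{introthm}

The system $\Ga$ is constructed in \S\ref{spinesec}. Any admissible spine, in the sense of Def.~\ref{def:adm}, can be used.

The second theorem involves no choices. If two disjoint regular arcs $x$ and $y$ share exactly one marked interval, then they are two sides of a triangle. We write $x\#y$ for the third side. It is graded as the extension of $y$ by $x$ when the path $y\to x$ has degree one.

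\begin{defn}
The algebra $\SAlg(S,M)$ is generated by all graded regular arcs, subject to (R1) and the following relations. In both, $x$ and $y$ lie on disjoint arcs which share at most one marked interval.
\begin{description}
\item[(S1)] $[x,y]=0$ if $x$ and $y$ are not bonded.
\item[(S2)] $[x,y]=q^{-1}\,x\#y$ if there is a boundary path $y\to x$ of degree one.
\end{description}
\end{defn}

\begin{introthm}\label{thmB}
In the situation of Theorem \ref{thmA}, suppose that $N\geq 5$ or that $S$ has genus zero. Then $\SAlg(S,M)\xrightarrow{\sim}\Alg(S,A)$.
\end{introthm}

Up to replacing each arc by its negative, (S1) and (S2) are the commutativity and boundary skein relations of \cite{CS1}. Thus every relation among arcs follows from relations in embedded disks. This is the gluing principle behind the conjecture of Cooper and Samuelson, with the disks of all arc systems allowed at once. We make no claim about their naive algebra for a single arc system. Non-orientable foliations and the exceptional tori are not covered by our proof.

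\subsection{The method}
A minimal twisted complex over $\Ga$ is a collection of filtered complexes, one for each marked interval, glued along the arcs. We construct an algebra $\cC$ which contains the arcs, together with a complex of free $\cC$-modules which is glued from local Koszul complexes in the same way. The K\"unneth formula then shows that a minimal relation involves at most four groups of endpoints, each confined to a short range of degrees. Dehn twists allow us to choose $\Ga$ so that such a configuration contains no short cycle.

Several ingredients come from earlier work. The filtration by length is the analogue of the one used by Liu \cite{Liu} for graded quivers, and winding numbers unfold the annulus in \cite{CY}. The local algebra is close to Haiden's category of flagged complexes \cite{Hai2}, and he anticipated its use for gluing. Our monoidal category is that of Joyal and Street \cite{JS}. The algebra $\cC$ is modeled on the Hall algebra of a cyclic quiver, which is free over its composition subalgebra \cite{Sch1}. The homological strategy was suggested by the Garland--Lepowsky theorem \cite{GL} and by Steinberg presentations of $\mathfrak{sl}_n$ over a ring \cite{KL,ZZ}.

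\subsection{Organization}
Section \ref{arcsec} fixes conventions and verifies the relations. Sections \ref{localsec} and \ref{koszulsec} study the local algebra and its Koszul complex. Section \ref{stringsec} constructs $\cC$. Section \ref{isosec} shows that $\PAlg(\Ga)$ embeds in the Hall algebra when $\Ga$ is admissible. Section \ref{surfsec} contains the topology and the proofs of Theorems \ref{thmA} and \ref{thmB}.

\section{Arcs and relations}\label{arcsec}

\subsection{The Hall product}
We use three facts from \cite[\S\S 3--4]{HKK}; see also \cite[\S 4]{CS1}.
\begin{enumerate}
\item The derived Fukaya category does not depend on the full arc system, and every graded arc defines an object in it.
\item For arcs in a common arc system, the $\Ext$ groups have a basis of boundary paths and identity maps.
\item In the situation of (S2), the nonsplit extension of $y$ by $x$ is $x\#y$.
\end{enumerate}

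Let $\DHa$ be the derived Hall algebra \cite{Toen}, twisted by $q^{\inp{Y,X}}$. Rescale its basis by setting $\inp{X}=|\Aut X|\,\{X,X\}\,[X]$, in the notation of \cite[\S 2.1]{CS1}. The product then takes the form used in \cite{Hai1}:
\begin{equation}\label{halleq}
\inp{X}\inp{Y}=q^{\lambda(Y,X)}\sum_{\xi\in\Ext^1(Y,X)}\inp{E_\xi},
\qquad \lambda(Y,X)=\sum_j\epsilon_j\dim\Ext^j(Y,X).
\end{equation}
Here $E_\xi$ is the extension of $Y$ by $X$. For twisted complexes the same formula holds at chain level: one sums over cocycles of degree one and computes $\lambda$ from the dimensions of the chain groups.

The form $\La(X,Y)=\lambda(Y,X)-\lambda(X,Y)$ extends the one in the introduction. By \eqref{halleq},
\begin{equation}\label{commeq}
\inp X\inp Y=q^{\La(X,Y)}\inp Y\inp X\quad\text{if}\quad\Ext^1(X,Y)=\Ext^1(Y,X)=0.
\end{equation}
For a regular arc $x$ we abbreviate $[x]=\inp x/(q^2-1)$ to $x$. Relations (R1), (S1) and (S2) follow directly from \eqref{halleq}.

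\subsection{Admissible arc systems}
Grade each marked interval $m$. For a graded arc $x$ with an end on $m$, the \emph{degree} of this end is $n_m(x)=-i(x,m)$, where $i$ is the intersection index. A boundary path $x\to y$ in $m$ has degree $n_m(y)-n_m(x)$.

Since the foliation is oriented, so is every graded arc. We call its two ends the \emph{head} and the \emph{tail}. The parity of $n_m(x)$ tells whether $x$ points towards $m$ or away from it. Two ends are \emph{bonded} if a path of degree one joins them. Hence a bond always joins a head to a tail.

We regard a system $\Ga$ of regular arcs as a graph whose vertices are marked intervals. It is \emph{formal} if no nontrivial reduced closed path in $\Ga$ is contractible in $S$. In this case there are no disk sequences, so $\cF(S,\Ga)$ is a graded category without higher products. Its twisted complexes form a full subcategory of the derived Fukaya category. A \emph{spine} is a connected formal system which meets every marked interval and carries the fundamental group of $S$.

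The suspensions of the arcs in $\Ga$ are called \emph{letters}, and $\cL$ is the set of letters. For an arc traversed from $m$ to $m'$, the number $n_{m'}(x)-n_m(x)$ is the same for all letters $x$ on it. The sum of these numbers along a cycle $\rho$ of $\Ga$ is its \emph{holonomy} $\hol(\rho)$.

\begin{defn}\label{def:adm}
A formal system $\Ga$ is \emph{admissible} if $|\hol(\rho)|>10$ for every cycle $\rho$ of length two or three.
\end{defn}

\begin{lemma}\label{relslem}
If $\Ga$ is admissible, then the relations of $\PAlg(\Ga)$ hold in $\DHa$.
\end{lemma}
\begin{proof}
Relation (R2) is a case of \eqref{commeq}. In (R3), the degrees of $x,y,z$ at $m$ differ by at most two. By admissibility, a path between two of these letters in another marked interval has degree at least $9$ in absolute value. Such a path also composes to zero with $y\to x$.

It follows from \eqref{halleq} that $[x,y]$ is a multiple of $\inp E$, where $E$ is the twisted complex $y\to x$. In the complexes $\Hom(E,z)$ and $\Hom(z,E)$ the differential has total rank one. If $z=x$, or if there is a path $x\to z$, it cancels this map against its composite with $y\to x$. If $z=y$, or if there is a path $z\to y$, the cancellation takes place in $\Hom(z,E)$. In all cases no class of degree one survives.

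The cancelled pair lies in degrees $0,1$ or $1,2$. Since $\epsilon_0+\epsilon_1=-2$ and $\epsilon_1+\epsilon_2=0$, we get $\La(E,z)=\La(x,z)+\La(y,z)+\kappa$. Now apply \eqref{commeq}.
\end{proof}

\section{The local algebra}\label{localsec}
In this section $\Ga$ is any formal system. We describe the leading terms of products of letters by an algebra in which heads and tails are independent.

\subsection{A monoidal category}
Let $V$ and $W$ range over finite dimensional $\cL$-graded $k$-vector spaces. We think of $V_x$ as attached to the head of $x$, and of $W_x$ as attached to its tail. Let $\cV$ be the category of functors $X$ from the groupoid of pairs $(V,W)$ to finite dimensional $K$-vector spaces. It is semisimple. It is monoidal under parabolic induction, which we write as juxtaposition:
\[
(XY)(V,W)=\bigoplus_{V'\subset V,\ W'\subset W}X(V',W')\otimes Y(V/V',W/W').
\]
Let $k_x$ be a line in degree $x$. The objects $\sa_x$ and $\sfc_x$ are equal to $K$ at $(k_x,0)$ and $(0,k_x)$ respectively, and vanish elsewhere. For a word $\gamma$ in the letters, $\sa_\gamma$ and $\sfc_\gamma$ are the corresponding products; they have bases of flags. Put $\sfc=\bigoplus_x\sfc_x$. Objects which involve only heads commute with objects which involve only tails. We use three constructions.

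\emph{Labels.} Choose ordered homogeneous bases of $V$ and $W$. Their union $\Phi$ is a set of \emph{labelled ends}. Let $X[\Phi]$ be the coinvariants of $X(V,W)$ under the Borel subgroup. The Bruhat decomposition gives
\[
(XY)[\Phi]=\bigoplus_{\Phi=\Phi'\sqcup\Phi''}X[\Phi']\otimes Y[\Phi''].
\]
An object is \emph{principal} if it is generated by Borel-fixed vectors, or equivalently, if it is a quotient of a sum of objects $\sa_\gamma\sfc_\zeta$. Subquotients and products of principal objects are principal. For principal objects, exactness can be checked after labelling.

\emph{Restriction.} The stabilizer of the line $k_x\subset k_x\oplus V$ maps onto $GL(V)$. Let $(\Res_xX)(V,W)$ be the coinvariants of $X(k_x\oplus V,W)$ under the kernel of this map. Then
\[
\Hom(\sa_xY,X)=\Hom(Y,\Res_xX).
\]
The functor $\Res_x$ preserves principal objects, and it commutes with multiplication by objects which involve only tails. After labelling, it adds a first head of type $x$ to $\Phi$.

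\emph{Trace.} Let $\Tr X=\bigoplus_{V}X(V,V)_{GL(V)}$, where the sum is over isomorphism classes. This is an exact functor to vector spaces graded by $\NN^{(\cL)}$. The summand indexed by $V'\subset V'\oplus V''$, on both sides, gives an associative product $\Tr X\otimes\Tr Y\to\Tr(XY)$. Since $GL(V)$ is transitive on the lines in $V_x$, there is a natural isomorphism
\begin{equation}\label{frobeq}
\Tr(\sfc_xY)\cong\Tr(\Res_xY).
\end{equation}

\subsection{The algebra $B$}
Given $(V,W)$ and a marked interval $m$, let $U_m$ be the sum of the spaces attached to the ends on $m$, graded by $n_m$. Let $\cZ(V,W)$ be the set of families $\delta=(\delta_m)$, where $\delta_m$ is a differential of degree one on $U_m$ whose components run along nonconstant boundary paths. Let $G^+$ be the group of maps $1+\nu$, where $\nu$ has degree zero and its components run along such paths. Define
\[
\widehat B(V,W)=K\bigl[\cZ(V,W)/G^+\bigr].
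\]
This is an algebra in $\cV$. The product of $[\delta']$ and $[\delta'']$ is the sum of the classes $[\delta]$, over all $\delta$ which preserve the subspace $(V',W')$ and induce $\delta'$ and $\delta''$. Let $B$ be the largest principal subobject of $\widehat B$. It is a subalgebra, and $B[\Phi]=\widehat B[\Phi]$.

Write $a_x$ and $c_x$ for the generators of $B(k_x,0)$ and $B(0,k_x)$. If the head of $x$ is bonded to the tail of $x'$, then
\[
u_{xx'}=\pm(a_xc_{x'}-c_{x'}a_x)
\]
is the sum of the nonzero differentials. Otherwise $a_x$ and $c_{x'}$ commute.

Set $\cH=\Tr B$. This is a subalgebra of $\Tr\widehat B$. We write $x$ for the class of $a_xc_x=c_xa_x$ in $\cH$. If $\varphi=\sum_w\varphi_w w$ is a noncommutative polynomial of degree $n$ in the letters, put
\[
\lead(\varphi)=\sum_{w=x_1\cdots x_n}q^{\sum_{i<j}\lambda(x_j,x_i)}\varphi_w\,w .
\]

\begin{prop}\label{leadprop}
If $\varphi$ vanishes in $\DHa$, then $\lead(\varphi)$ vanishes in $\cH$.
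\end{prop}
\begin{proof}
Deleting all nonconstant boundary paths turns a twisted complex into a complex of $\cL$-graded vector spaces. The dimension of its cohomology is an isomorphism invariant, which we call the length.

Call a twisted complex minimal if its differential has no identity components. Paths in different marked intervals compose to zero, so the differential of a minimal complex on $V$ is an element of $\cZ(V,V)$. A homotopy equivalence between minimal complexes is invertible modulo the nilpotent ideal of nonconstant paths, so it is a strict isomorphism. Hence two minimal complexes are isomorphic exactly when they are conjugate under $GL(V)\ltimes G^+$. These orbits form a basis of $\Tr\widehat B$.

By the chain level form of \eqref{halleq},
\[
\inp{x_1}\cdots\inp{x_n}=q^{\sum_{i<j}\lambda(x_j,x_i)}\sum_\delta\inp{(x_1\oplus\cdots\oplus x_n,\delta)},
\]
where $\delta$ runs over strictly upper triangular differentials. The terms of length $n$ are the minimal ones, and their sum is the product $x_1\cdots x_n$ in $\cH$. All other terms are shorter.
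\end{proof}

\subsection{Matchings}
A \emph{matching} of $\Phi$ is a set of disjoint pairs of bonded elements. The elements which are not paired are \emph{free}.

\begin{lemma}\label{pbwlem}
The space $B[\Phi]$ has a basis indexed by matchings. There is a partial order on matchings such that $\mu'\mu''$ is a positive multiple of $\mu'\sqcup\mu''$ plus larger terms. The number of pairs joining two given degrees at a given marked interval does not decrease along this order.

Consequently, if every matching is cut in any way into an ordered list of smaller matchings, then the products of these lists form a basis.
\end{lemma}
\begin{proof}
The Borel subgroup and $G^+$ together give the group of graded automorphisms of the spaces $U_m$ which preserve a complete flag in each. By Barannikov's classification \cite{Bar}, recalled in \cite[\S 2.1]{Hai2}, its orbits on triangular differentials correspond to matchings. An orbit is determined by the ranks of the maps $F\to U_m/F'$ induced by $\delta_m$ in each degree, where $F$ and $F'$ belong to the flag. Order the matchings by these ranks.

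Each term of $\mu'\mu''$ is block triangular with diagonal blocks $\mu'$ and $\mu''$. Its ranks are therefore at least those of $\mu'\sqcup\mu''$. All coefficients are nonnegative, and the split term occurs.
\end{proof}

This is the usual triangularity argument for PBW bases of Hall algebras; compare \cite{GP}.

Let $R\subset B$ be the subalgebra which involves only tails, and let $R^+$ be its augmentation ideal. Tails are not bonded to each other, so $R[\Phi]=K$ and labelled tails commute. Put $\bar B=B/R^+B$.

\begin{cor}\label{freecor}
\begin{enumerate}
\item The matchings without free tails form a basis of $\bar B[\Phi]$. If $\Phi$ has more tails than heads, then $B[\Phi]$ lies in both $R^+B$ and $BR^+$.
\item The algebra $B$ is free as a left and as a right $R$-module.
\item Left multiplication by $a_x$ and by the elements $u_{xx'}$ gives an isomorphism
\[
B\oplus\bigoplus_{x'}\sfc_{x'}B\xrightarrow{\ \sim\ }\Res_xB,
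\]
where $x'$ runs over the letters whose tail is bonded to the head of $x$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Lemma \ref{pbwlem} with the free tails placed first, or last. For (2), choose a splitting of $B\to\bar B$ in $\cV$. The map $R\bar B\to B$ is onto by induction on the number of ends, and the labelled dimensions agree by (1). The other side is the same. For (3), label, and place first the free end or the pair which contains the first head of type $x$.
\end{proof}

\section{The local Koszul complex}\label{koszulsec}
Let $RL_\bullet$ be a minimal free resolution of the trivial left $R$-module in $\cV$. After labelling, $R$ becomes the multilinear part of a polynomial ring. So $L_j[\Phi]$ is one dimensional if $\Phi$ consists of $j$ tails, and is zero otherwise. In particular $L_1=\sfc$ and $L_2=\ker(\sfc\sfc\to R)$. The same description applies to the right module.

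Tensoring with $B$ and $\bar B$ over $R$ gives complexes
\[
P=BL_\bullet\qquad\text{and}\qquad T=\bar BL_\bullet .
\]
By Cor.~\ref{freecor}, $P$ is a resolution of the left $B$-module $B/BR^+$. The homology of $T[\Phi]$ is that of the ordinary Koszul complex $\bigoplus_J\bar B[\Phi\setminus J]$, where $J$ runs over sets of tails. For a class in $H_j(T[\Phi])$, put
\[
p=2j+\#\{\text{heads in }\Phi\}-\#\{\text{tails in }\Phi\}.
\]
This is the number of unpaired ends: the $j$ elements of $J$ and the free heads.

\begin{lemma}\label{locallem}
\begin{enumerate}
\item Suppose that the ends in the support of $(V,W)$ are divided into parts $I$, with no bonds between different parts. Then
\[
H_*(T)(V,W)=\bigotimes_I H_*(T)(V_I,W_I).
\]
\item If $\Phi\neq\emptyset$, then every nonzero class in $H_*(T[\Phi])$ has $p\geq1$.
\item If $\Phi$ lies on one marked interval and contains $l$ ends whose degrees differ pairwise by at least three, then every nonzero class has $p\geq l$.
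\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every $\delta$ is block diagonal. Let $\nu$ be a component of degree zero between different parts. Then $\nu\delta=\delta\nu=0$, since a nonzero composite would give a bond between different parts. So $G^+$ acts through its diagonal blocks. Thus $B$ and $R$ are tensor products over the parts, and the K\"unneth formula applies.

(2) If $p=0$, then $j=0$ and $\Phi$ has as many heads as tails. The space $\bar B[\Phi]$ is spanned by products $u\mu$ with $u=\pm(ac-ca)$. Here $ca\mu\in R^+B$. Also $c\mu\in BR^+$, because it has more tails than heads. Hence $H_0=B/(R^+B+BR^+)$ vanishes on $\Phi$.

(3) We use induction on $l$, starting from (2). Let $t-1$ be the smallest of the $l$ degrees. Call a pair \emph{central} if it joins the degrees $t$ and $t+1$. By Lemma \ref{pbwlem}, the number of central pairs defines a descending multiplicative filtration of the labelled algebra.

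Let $Z$ be the span of the matchings which consist entirely of central pairs. Let $B_1$ and $B_2$ be the labelled algebras on the ends of degree $\leq t$ and $>t$. By Lemma \ref{pbwlem}, multiplication $ZB_1B_2\to\gr B$ is bijective. The factors $B_1$ and $B_2$ commute in $\gr B$, since a nonzero extension between them creates a central pair. The same lemma shows that $\sfc Z=Z\sfc$: both are spanned by the matchings which consist of central pairs and one free tail. Finally, the basis with the free tails placed first shows that $\gr(R^+B)=R^+\gr B$.

It follows that $\gr\bar B=Z\bar B_1\bar B_2$ as right $R$-modules. So $H_*(T[\Phi])$ is a subquotient of a sum of spaces
\[
Z[\Phi_0]\otimes H_*(T[\Phi_1])\otimes H_*(T[\Phi_2]),\qquad \Phi=\Phi_0\sqcup\Phi_1\sqcup\Phi_2 ,
\]
and $p=p_1+p_2$. The set $\Phi_1$ contains the end of degree $t-1$, and $\Phi_2$ contains the other $l-1$ ends. Hence $p\geq 1+(l-1)$.
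\end{proof}

The next lemma will exclude cycles of length four.

\begin{lemma}\label{steinlem}
Suppose that the head of $x$ is bonded to the tail of $x'$, and let $n\geq2$. As representations of $GL_n(k)$,
\begin{enumerate}
\item $H_0(T)(k_x^n,k_{x'}^{n-1})$ is a multiple of the Steinberg representation;
\item $H_1(T)(k_x^{n-1},k_{x'}^{n})$ is a multiple of the trivial representation.
\end{enumerate}
\end{lemma}
\begin{proof}
We pass to Borel-fixed vectors. The Hecke algebra $\mathfrak h_n$ has generators $t_i$ with $(t_i-q^2)(t_i+1)=0$. They act by $q^2$ on the trivial representation and by $-1$ on the Steinberg representation. Write $a,c,u$ for $a_x,c_{x'},u_{xx'}$.

Let $Z\subset B(k_x^{n-1},k_{x'}^{n-1})$ be the part supported on invertible $\delta$. Its fixed vectors form the regular $\mathfrak h_{n-1}$-bimodule, and $u^{n-1}$ is the unit. By Lemma \ref{pbwlem}, the two homology groups are quotients of $Z\sa_x$ and $Z\sfc_{x'}$. So their fixed vectors are generated over $\mathfrak h_n$ by $g=u^{n-1}a$ and $g=u^{n-1}\otimes c$ respectively. Note that $u^{n-2}c\in R^+B$, by Cor.~\ref{freecor}.

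In case (1), the vectors $aac$ and $caa$ in $B(k_x^2,k_{x'})$ are linearly independent and $GL_2$-invariant, and $caa$ spans $R^+B$ in this degree. So the image of $aac$ in $\bar B$ is a nonzero multiple of $(t_1+1)(ua)$. Since $u^{n-2}aac$ lies in $BR^+$, we obtain $(t_{n-1}+1)g=0$.

In case (2), the boundary of $u^{n-2}a\otimes(t_1-q^2)(cc)$ is $\pm(t_{n-1}-q^2)g$. So $(t_{n-1}-q^2)g=0$.

In both cases $g$ is an eigenvector of $t_{n-1}$. The subspace $\mathfrak h_{n-1}g$ is also spanned by the action on $g$ of the Hecke algebra of $GL_{n-1}$, which commutes with $\mathfrak h_n$. So $t_{n-1}$ acts on this subspace by the same eigenvalue. The subspace is therefore stable under $\mathfrak h_n$, and it is the whole module. All the $t_i$ are conjugate to $t_{n-1}$, so they act by this scalar too.
\end{proof}

\section{The algebra of strings}\label{stringsec}
The complex $\Tr P$ consists of left $\cH$-modules. In this section we find a subalgebra $\cC\subset\cH$ over which these modules are free.

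\subsection{Operators}
Let $X=BL_j$. For a word $\alpha$ put $\Theta(\alpha)=\Tr(\sfc_\alpha X)$, and write $\Theta^B(\alpha)$ when $X=B$. The letters of $\alpha$ may be pictured as tails which have not yet been attached to their marked intervals. A morphism $f:\sfc_\alpha\to\sfc_{\alpha'}$ induces a map $\Theta(\alpha)\to\Theta(\alpha')$, also denoted by $f$.

Let $\iota_\gamma\in\Tr(\sfc_\gamma\sa_\gamma)$ be the class of a pair of equal flags. A morphism $\beta:\sa_\gamma\sfc_\zeta\to B$ defines an operator
\[
O_\beta:\Theta(\alpha\zeta)\to\Theta(\gamma\alpha).
\]
It multiplies by $\iota_\gamma$ on the left, moves $\sa_\gamma$ past $\sfc_\alpha$, and applies $\beta$ and the action of $B$ on $X$. The three basic cases are denoted by
\begin{gather*}
a_x:\Theta(\alpha)\to\Theta(x\alpha),\qquad
u_{xx'}:\Theta(\alpha x')\to\Theta(x\alpha),\\
c_x:\Theta(\alpha x)\to\Theta(\alpha).
\end{gather*}
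The following properties are immediate from the definition.
\begin{description}
\item[(O1)] $O_\beta O_{\beta'}=O_{\beta\beta'}$ on $\Theta(\alpha\zeta\zeta')$, where $\beta\beta'$ is the product in $B$.
\item[(O2)] $O_{\beta f}=O_\beta f$ for $f:\sfc_{\zeta'}\to\sfc_\zeta$. Also $fO_\beta=O_{\beta f^t}$ for $f:\sfc_\gamma\to\sfc_{\gamma'}$, where $f^t:\sa_{\gamma'}\to\sa_\gamma$ is the transposed matrix in the bases of flags.
\item[(O3)] All these operators commute with the right multiplication $\Theta^B(\alpha)\otimes\Tr X\to\Theta(\alpha)$.
\end{description}

\begin{lemma}\label{layerlem}
\begin{enumerate}
\item The operators $a_x$ and $u_{xx'}$ give an isomorphism
\[
\Theta(\alpha)\oplus\bigoplus_{x'}\Theta(\alpha x')\xrightarrow{\ \sim\ }\Theta(x\alpha).
\]
\item Every $O_\beta$ is a linear combination of composites of the following form: first a morphism $f$, then some operators $c$, then $|\gamma|$ operators $a$ or $u$.
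\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{frobeq}, $\Theta(x\alpha)=\Tr(\sfc_\alpha(\Res_xB)L_j)$. So (1) follows from Cor.~\ref{freecor}(3).

For (2), use induction on $|\gamma|$. If $\gamma$ is empty, then $\beta$ is a multiple of the product of the tails. Let $\gamma=x\gamma'$. By adjunction and Cor.~\ref{freecor}(3), $\beta$ corresponds to morphisms from $\sa_{\gamma'}\sfc_\zeta$ to $B$ and to the objects $\sfc_{x'}B$. Since $B$ is principal and $\cV$ is semisimple, a morphism of the second kind is a sum of terms $(1\cdot\beta'')f$, with $f:\sfc_\zeta\to\sfc_{x'\zeta'}$ and $\beta'':\sa_{\gamma'}\sfc_{\zeta'}\to B$. So $\beta$ is a sum of terms $a_x\beta'$ and $(u_{xx'}\beta'')f$. Apply (O1), (O2) and the induction hypothesis.
\end{proof}

\subsection{Strings}
A \emph{string} is a nonempty sequence of letters $s=(x_1,\dots,x_n)$ in which the head of each $x_i$ is bonded to the tail of $x_{i+1}$. Set
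\[
h_s=u_{x_1x_2}\cdots u_{x_{n-1}x_n}a_{x_n}(1)\in\Theta^B(x_1),\qquad e_s=c_{x_1}h_s\in\cH .
\]

\begin{defn}
The \emph{algebra of strings} $\cC\subset\cH$ is generated by the elements $e_s$.
\end{defn}

It contains the letters, since $e_{(x)}=x$. Let $\Sigma$ be the vector space with the strings as a basis. By Lemma \ref{layerlem}(1), iterated, and by (O3), the elements $h_s$ give an isomorphism
\begin{equation}\label{stringeq}
\Sigma\otimes\Tr X\xrightarrow{\ \sim\ }\bigoplus_x\Theta(x)=\Tr(\sfc X).
\end{equation}
It identifies the map $c:\Tr(\sfc X)\to\Tr X$ with the action of the elements $e_s$.

The \emph{size} of a homogeneous element of $\Theta^B(\alpha)$ is the number of ends which lie in the factor $B$. The operators $a$, $u$ and $c$ increase size, and the morphisms $f$ preserve it. By recursion on size, define subspaces $D(\alpha)\subset\Theta^B(\alpha)$ for $|\alpha|\leq2$:
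\[
D(\emptyset)=\cC,\qquad D(x\alpha)=a_xD(\alpha)+\sum_{x'}u_{xx'}D(\alpha x').
\]
Under \eqref{stringeq} we have $\bigoplus_xD(x)=\Sigma\otimes\cC$. By Lemma \ref{layerlem}(1), the products $D(\alpha)\cdot\Tr X$ span $\Theta(\alpha)$.

\begin{lemma}\label{stablelem}
The family $D$ is stable under the operators $c$ and the morphisms $f$.
\end{lemma}
\begin{proof}
For words of length one the morphisms are scalars, and $c_xh_s\cC=e_s\cC\subset\cC$.

For words of length two, use induction on the size $n$. We first claim that an operator $O_\beta$, between words of length at most two, maps the elements of $D$ of size less than $n$ into $D$. Decompose it by Lemma \ref{layerlem}(2). The morphism $f$ and the first operator $c$ are applied to elements of size less than $n$. A second $c$, if there is one, is applied at a word of length one. The operators $a$ and $u$ preserve $D$ by definition. This proves the claim.

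Now $D(xx')$ is spanned in size $n$ by elements $\xi=\omega\xi'=\omega\omega'\xi''$. Here $\omega$ and $\omega'$ are operators $a$ or $u$, and $\xi',\xi''\in D$ have smaller size. By (O1), $c_{x'}\xi=O_\beta\xi'$ for $\beta=c_{x'}\omega$. By (O1) and (O2), $f\xi=O_\beta\xi''$ for $\beta=(\omega\omega')f^t$. Both lie in $D$ by the claim.
\end{proof}

\begin{prop}\label{freeprop}
Each $\Tr P_j$ is a free left $\cC$-module, and $K\otimes_\cC\Tr P=\Tr T$. Consequently, the $\cC$-module $Q=\Tr(B/BR^+)$ satisfies
\[
\Tor^\cC_j(K,Q)=\Tr H_j(T).
\]
\end{prop}
\begin{proof}
Since $X=P_j$ is a free left $R$-module, the sequence
\[
L_2X\to\sfc X\to X\to T_j\to0
\]
is exact. Apply $\Tr$ and use \eqref{stringeq}. The last two maps show that $K\otimes_\cC\Tr X=\Tr T_j$.

Let $f$ be a projector of $\sfc\sfc$ onto $L_2$. Exactness shows that the kernel of $\Sigma\otimes\Tr X\to\Tr X$ is spanned by elements $(cf\xi)\cdot\theta$, with $\xi\in D(xx')$ and $\theta\in\Tr X$. By Lemma \ref{stablelem}, $cf\xi$ lies in $\Sigma\otimes\cC$. It maps to zero under the surjection $\Sigma\otimes\cC\to\cC^+$ onto the augmentation ideal.

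Hence $\cC^+\otimes_\cC\Tr X\to\Tr X$ is injective, that is, $\Tor_1^\cC(K,\Tr X)=0$. A graded module with this property over a connected graded algebra is free. The last statement follows because $\Tr$ is exact and $P$ resolves $B/BR^+$.
\end{proof}

\section{The isomorphism theorem}\label{isosec}

\begin{thm}\label{isothm}
If $\Ga$ is admissible, then $\PAlg(\Ga)\to\DHa$ is injective.
\end{thm}

Let $\PAlg^0$ be the free algebra on $\cL$ modulo the polynomials $\lead(r)$, where $r$ runs over (R1)--(R3). It is graded by $\NN^{(\cL)}$. By Lemma \ref{relslem} and Prop.~\ref{leadprop}, there is a homomorphism $\PAlg^0\to\cC$.

The proof has three steps. The first locates the homology of $\Tr T$. The second compares $\PAlg^0$ with $\cC$ in the degrees where this homology lives. The third shows that $\cC$ is free over $\PAlg^0$.

Fix a degree $d\in\NN^{(\cL)}$. Consider the ends of the letters in the support of $d$, and join two of them if they are bonded. The connected components are called \emph{clusters}. Let $\cG$ be the graph whose vertices are the clusters and whose edges are the letters in the support. It maps to $\Ga$, so it has no loops.

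\begin{lemma}[Step 1]\label{supportlem}
Suppose that $\Tr H_j(T)$ is nonzero in degree $d$.
\begin{enumerate}
\item If $j=0$, then $d=0$. If $j=1$, then $d$ is a single letter.
\item If $j=2$, then either $\cG$ is a disjoint union of paths, or $\cG$ is a star with three edges and $d$ is the sum of these three letters.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{locallem}(1), there are nonzero classes in homological degrees $j_I$, one for each cluster $I$, with $\sum j_I=j$. Their invariants $p_I$ satisfy $\sum p_I=2j$, because $d$ contributes as many heads as tails. Each $p_I\geq1$ by Lemma \ref{locallem}(2). So there are at most $2j\leq4$ clusters. If a cluster is a single end, then $p_I$ is the multiplicity of its letter.

The degrees which occur in a cluster form an interval. By Lemma \ref{locallem}(3), its endpoints differ by at most $3p_I-1$. So if a cycle of $\cG$ maps to a cycle of $\Ga$, the latter has holonomy at most $3\cdot4-2=10$ in absolute value. A triangle in $\cG$ maps to a triangle in $\Ga$, since $\Ga$ has no loops. Admissibility therefore gives:
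\begin{itemize}
\item[$(*)$] $\cG$ has no triangles, and letters which join the same two clusters lie on the same arc.
\end{itemize}

Suppose that a cluster $I$ contains the ends of two letters $x\neq x'$ on the same arc. An end is bonded to at most one letter of any other arc at that marked interval. So a shortest chain of bonds from $x$ to $x'$ visits two further arcs. By $(*)$ the three arcs lead to three different clusters, and there are no other clusters besides $I$. Again by $(*)$, $x$ and $x'$ lead to the same cluster $I'$. The same argument applies to $I'$, so both $I$ and $I'$ are adjacent to all other clusters. This produces a triangle, a contradiction.

Thus $\cG$ is a simple graph without triangles, on at most $2j$ vertices. This proves (1). For $j=2$ the graph is a union of paths, a star with three edges, or a square. For the star every $p_I$ is $1$, so the three letters have multiplicity one.

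Suppose that $\cG$ is a square. Each cluster consists of a head bonded to a tail, and $p_I=1$. So the multiplicities of adjacent letters differ by one. Let $x$ have the largest multiplicity $n\geq2$. The cluster of its head contributes the group in Lemma \ref{steinlem}(1). The cluster of its tail contributes the group in Lemma \ref{steinlem}(2). Hence $GL(V_x)$ acts on $H_2(T)(V,V)$ by a multiple of the Steinberg representation. The coinvariants vanish, which is a contradiction.
\end{proof}

\begin{lemma}[Step 2]\label{smalllem}
The kernel of the map $\cC\to Q$, $g\mapsto g\cdot1$, is the left ideal $\cC\cL$, and this map is onto. If $d$ is as in Lemma \ref{supportlem}(2), then $\PAlg^0\to\cC$ is bijective in all degrees $d'\leq d$.
\end{lemma}
\begin{proof}
By Prop.~\ref{freeprop} and Lemma \ref{supportlem}(1), the module $Q$ is generated by $1$. The kernel is generated in the degrees of single letters. In such a degree $\cC$ is spanned by $x$, and $x\cdot1=0$ because $a_xc_x\in BR^+$. This proves the first statement.

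Let $0\neq d'\leq d$. Since $\cG$ is a forest, some end in the support of $d'$ is bonded to no other end in that support. There are as many heads as tails, so every matching has a free tail. By Lemma \ref{pbwlem}, with the free tails placed last, $Q_{d'}=0$. Thus $\cC_{d'}=(\cC\cL)_{d'}$, and surjectivity follows by induction.

Suppose that $\cG$ is a union of paths. Then $G^+$ acts trivially and the condition $\delta^2=0$ is automatic. So, on the letters of $d$, the algebra $\Tr\widehat B$ is the Hall algebra of a union of quivers of type $A$ whose arrows are the bonds. By Ringel's theorem \cite{Rin,Sch2}, its defining relations are one commutation relation in each degree $x+y$ with $x\neq y$ not adjacent, and one Serre relation in each degree $2x+y$ with $x,y$ adjacent. In each of these degrees the space of relations is one dimensional. It is therefore spanned by the leading term of (R1), (R2) or (R3). This proves injectivity.

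Suppose that $\cG$ is a star. Degrees $d'\neq d$ are covered by the previous case. At the central cluster one letter $x_2$ is bonded to the other two, $x_1$ and $x_3$. The space $\cH_d$ has a basis of three matchings, and by Lemma \ref{pbwlem} it is spanned by words in the letters. Modulo the commutation of $x_1$ and $x_3$ there are four words of degree $d$.

One of the relations (R3) has degree $d$. If $x_2$ lies between $x_1$ and $x_3$ on the marked interval, it is a relation with $\kappa=0$. Otherwise take $\{x,y\}$ to consist of $x_2$ and the nearer of the two other letters; then $\kappa=\pm2$. This relation is nonzero on the four words, since a word with $x_2$ in the middle occurs in it exactly once. So $\dim\PAlg^0_d\leq3=\dim\cC_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isothm} (Step 3)]
Let $\mathrm{Rel}$ be the span of the defining relations of $\PAlg^0$. The sequence
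\begin{equation}\label{preseq}
\PAlg^0\otimes\mathrm{Rel}\to\PAlg^0\otimes K\cL\to\PAlg^0\to K\to0
\end{equation}
is exact. Applying $\cC\otimes_{\PAlg^0}-$ gives a complex
\begin{equation}\label{cseq}
\cC\otimes\mathrm{Rel}\to\cC\otimes K\cL\to\cC\to Q\to0 .
\end{equation}
By Lemma \ref{smalllem}, its last three terms begin a minimal free resolution of $Q$. So the kernel of $\cC\otimes K\cL\to\cC$ is generated in the degrees in which $\Tor_2^\cC(K,Q)=\Tr H_2(T)$ is nonzero. In these degrees \eqref{cseq} coincides with \eqref{preseq}, again by Lemma \ref{smalllem}. Hence \eqref{cseq} is exact.

This says that $\Tor_1^{\PAlg^0}(\cC,K)=0$. So $\cC$ is a nonzero free right $\PAlg^0$-module, and $\PAlg^0\to\cC$ is injective.

Finally, let $\varphi$ be a polynomial which vanishes in $\DHa$. By Prop.~\ref{leadprop}, $\lead(\varphi)$ vanishes in $\cH$, hence in $\PAlg^0$. For a defining relation $r$ and words $w,w'$, the polynomial $\lead(wrw')$ is a nonzero multiple of $w\lead(r)w'$. So we can subtract an element of the ideal of relations from $\varphi$ and lower its degree. By induction $\varphi$ vanishes in $\PAlg(\Ga)$.
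\end{proof}

\section{Hall algebras of surfaces}\label{surfsec}

\subsection{Generators}
For a connected formal system $\Ga$, let $S_\Ga\subset S$ be a regular neighborhood of its arcs and of the marked intervals which they meet.

\begin{prop}\label{genprop}
Suppose that $\Ga$ has at least three vertices. Then the subalgebra of $\SAlg(S,M)$ generated by the letters of $\Ga$ contains every graded regular arc in $S_\Ga$.
\end{prop}
\begin{proof}
Call an arc \emph{generated} if all its suspensions lie in this subalgebra. By (S2), if two sides of a triangle with three distinct marked intervals are generated, then so is the third.

Choose a spanning tree of $\Ga$. Cut $S_\Ga$ across each of the remaining arcs, to obtain a disk. We use induction on the number $\ell$ of times that a regular arc $x$ crosses the cuts.

\emph{The case $\ell=0$.} In a disk, the chords from $i$ to $j$ and from $j$ to $l$ generate the chord from $i$ to $l$. So the tree generates all chords.

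\emph{The case $\ell=1$.} Let $C^+$ and $C^-$ be the two sides of a cut. A regular arc which crosses only this cut, once, is a pair $(i,j)$ of distinct marked intervals for which the chords from $i$ to $C^+$ and from $C^-$ to $j$ are disjoint. One such pair belongs to $\Ga$. Two pairs $(i,j)$ and $(i',j)$ form a triangle with the chord from $i$ to $i'$, because $i$ and $i'$ lie on the same side of the chord from $C^-$ to $j$. The same holds for the second coordinate. So it suffices to connect all pairs by changing one coordinate at a time.

The sides $C^\pm$ divide the marked intervals into two sets $J$ and $J'$. A pair is allowed if its entries lie in different sets, or if they lie in the same set and $i$ is nearer to $C^+$. If one set is empty, the allowed pairs are clearly connected. Otherwise $J\times J'$ and $J'\times J$ are each connected, and every other allowed pair is adjacent to both. Such a pair exists because there are at least three marked intervals.

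\emph{The case $\ell\geq2$.} In the disk, $x$ consists of a first chord, a last chord and at least one middle chord. Choose a marked interval $l$ which is not an endpoint of $x$. Join it to a middle chord by an embedded path which crosses each chord at most once, and whose interior avoids the middle chords. Drag $x$ to $l$ along the path from the first point at which they meet. This gives a triangle with sides $x$, $x_1$ and $x_2$.

If that point lies on a middle chord, then $x_1$ and $x_2$ cross the cuts fewer than $\ell$ times, and we are done. Otherwise it lies, say, on the first chord. Then $x_1$ is a chord, and $x_2$ has the same middle and last chords as $x$. The initial marked interval of $x$ is not an endpoint of $x_2$. It can be joined to a middle chord with fewer crossings: follow the discarded part of the first chord, and then the rest of the path. By induction on the number of these crossings, $x_2$ is generated. Hence so is $x$.
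\end{proof}

\subsection{Admissible spines}\label{spinesec}

\begin{prop}\label{spineprop}
Suppose that $N\geq3$, that each boundary component contains at least two marked intervals, and that the surface is not exceptional. Then it has an admissible spine $\Ga$. It can be chosen so that any three arcs with the same two endpoints thicken to a torus with one boundary component. In genus zero it can be chosen without cycles of length two or three.
\end{prop}
\begin{proof}
Let $g$ be the genus, and let $N_i\geq2$ be the number of marked intervals on the $i$th boundary component. These numbers determine the marked surface up to diffeomorphism. So a spine is specified by a ribbon graph of genus $g$ with $b$ faces, in which each vertex is assigned to an incident face and the $i$th face receives $N_i$ vertices. It is enough that it receive at most $N_i$, since the remaining vertices can be attached as leaves.

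Let $D_n$ be the graph with two vertices, called poles, joined by $n$ edges which have the same cyclic order at both poles. Then $D_{2g+1}$ has genus $g$ and one face. The graph $D_4$ has genus one and two faces, and each edge is incident to both.

\emph{Case 1: $g=0$, or some nonseparating simple closed curve $C$ has winding number $w\neq0$.} This includes every surface with $g\geq2$. Indeed, two nonseparating curves then cobound a subsurface of genus one, and their winding numbers differ by the Poincar\'e--Hopf theorem.

Start with $D_{2g+1}$ and assign the poles to its face. Add $b-1$ paths of length three between the poles, each parallel to the previous one and the first parallel to an edge. Assign the two inner vertices of each path to the new face that it creates. Attach leaves. The result is bipartite, and its cycles of length two lie in $D_{2g+1}$. Any three edges of $D_{2g+1}$ form a copy of $D_3$. For $g=0$ we are done.

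For $g\geq1$, the cycles $\rho$ of length two have nonzero classes in the homology of the capped surface. Some primitive class pairs nontrivially with all of them, and the mapping class group is transitive on primitive classes. So we can move the spine in such a way that every intersection number $\rho\cdot C$ is nonzero. The $n$th power of the Dehn twist along $C$ changes $\hol(\rho)$ by $\pm nw(\rho\cdot C)$. For large $n$ the twisted spine is admissible.

\emph{Case 2: $g=1$ and $N\geq b+4$.} If some $N_i\geq3$, start with $D_3$ and let its face be the $i$th. Otherwise $b\geq4$, and we start with $D_4$. Add parallel copies of one edge, on one side of it, until there are $b$ faces. Then subdivide every edge. Assign the midpoint of each new edge to the face that it created. Assign the original midpoints to the original faces: three to the face of $D_3$, or two to each face of $D_4$. There are at least two places left, and the poles are incident to every face, so they can be assigned too. The graph is $K_{2,b+2}$ with leaves. It has no cycles of length two or three.

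\emph{Case 3: $g=1$ and $(b,N)=(3,6)$.} Use the embedding of $K_{3,3}$ with three hexagonal faces. Each face contains all six vertices.

Since $N\geq2b$, the surfaces which remain are the exceptional ones.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
The boundary arcs are regular, so each boundary component contains at least two marked intervals. Let $\Ga$ be an admissible spine, which exists by Prop.~\ref{spineprop}. It has $N-\chi(S)$ arcs. The system $A$ also contains a spine, obtained by collapsing its polygons one at a time from the boundary.

By Prop.~\ref{genprop}, any spine generates the image of $\SAlg(S,M)$ in $\DHa$. This image contains $\Alg(S,A)$, so the two are equal. Thus $\PAlg(\Ga)$ maps onto $\Alg(S,A)$, and the map is injective by Theorem \ref{isothm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Ga$ be the spine from Prop.~\ref{spineprop}. It suffices to show that (R2) and (R3) hold in $\SAlg(S,M)$. The resulting map $\PAlg(\Ga)\to\SAlg(S,M)$ is then onto by Prop.~\ref{genprop}, and its composite with $\SAlg(S,M)\to\Alg(S,A)$ is bijective.

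First suppose that no two arcs in the relation have the same pair of endpoints. Then (R2) is a case of (S1). In (R3), $[x,y]$ is a multiple of $x\#y$ by (S2). This arc is disjoint from $z$ and shares at most one marked interval with it. They are not bonded, by the proof of Lemma \ref{relslem}. So (R3) is again a case of (S1). This finishes the proof in genus zero.

The same argument applies to any formal system $\Ga'$ without cycles of length two or three. By Theorem \ref{isothm}, the subalgebra of $\SAlg(S,M)$ generated by such a system embeds in $\DHa$.

Now suppose that the relation contains two arcs with the same endpoints, so that $N\geq5$. Its arcs form a connected subgraph of $\Ga$, which thickens to an annulus or to a torus with one boundary component. Enlarge it, without creating new cycles, to a connected subgraph $\Delta\subset\Ga$ which contains all $N$ vertices.

The surface $S_\Delta$ retracts onto a formal system $\Ga'$ on all $N$ vertices which has no cycles of length two or three. For the annulus, take a single cycle through all the marked intervals. For the torus, take $D_3$ with every edge subdivided and $N-5$ leaves attached. By Prop.~\ref{genprop}, the relation lies in the subalgebra generated by $\Ga'$. It vanishes in $\DHa$, and therefore it vanishes in $\SAlg(S,M)$.
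\end{proof}

\end{document}
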